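\documentclass[12pt,a4paper,titlepage]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\axiome}[1]{{\rm\textbf{#1}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cho}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pref}{\succcurlyeq}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newcounter{example}
\newenvironment{example}
{\begin{quote}\textsc{Example} \stepcounter{example}\arabic{example}:}
{\end{quote}}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1: }}
{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{Preference axioms for interacting criteria:\\
generalized additive utility and bi-capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
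\maketitle

\begin{abstract}
Models with interacting criteria, such as the Choquet integral w.r.t.\ a
$k$-additive bi-capacity, express utility as a sum of terms depending on
overlapping groups of criteria. For disjoint groups, Debreu's theorem
characterizes the continuous preferences having such a utility. We treat
arbitrary groups, using only comparisons between sure alternatives. If no
criterion is locally irrelevant, the cancellation conditions are necessary and
sufficient, with no monotonicity or Archimedean axiom. We then determine when
finitely many first-order axioms suffice: this happens if and only if some two
criteria belong to no common group. Thus one cancellation condition of order
four characterizes every graphical model, whereas $k$-additive utility on $n$
criteria, $2\leq k<n$, has no finite axiomatization, even among smooth monotone
preferences. Finally, for strictly monotone preferences, we give a finite
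axiomatization of the Choquet integral w.r.t.\ general and $k$-additive
bi-capacities which does not presuppose commensurate scales.
\end{abstract}

\section{Introduction}
The Choquet integral w.r.t.\ a bi-capacity, studied by Grabisch and Labreuche
\cite{grla05}, aggregates good and bad scores on a set $N=\{1,\ldots,n\}$ of
interacting criteria. When the bi-capacity is $k$-additive, their M\"obius
formula writes the integral as a sum of terms involving at most $k$ criteria
each. It is then an instance of the \emph{generalized additive independence}
(GAI) model of Fishburn \cite{fis67},
\begin{equation}\label{eq:gai}
U(x)=\sum_{S\in\cH}u_S(x_S),\qquad x\in X=X_1\times\cdots\times X_n,
\end{equation}
where $\cH$ lists the groups of criteria which may interact. Interaction is
measured in these models by differences of utilities, and the Choquet integral
further requires that all criteria be scored on one common scale. A decision
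maker, however, supplies only a preference relation $\pref$ on $X$.

\medskip

We ask which relations $\pref$ these models represent. The standard to be met
is the theorem of Debreu \cite{deb60} on additive utility: if the sets $X_i$ are
connected and $\pref$ is continuous, a few conditions, each involving a bounded
number of comparisons, are necessary and sufficient. For overlapping groups,
the characterizations known to us use lotteries or strengths of preference, or
concern finite sets, or treat particular families $\cH$ (see
Section~\ref{sec:pref}). We obtain the following answers.
\begin{itemize}
\item For every $\cH$, a continuous preference for which no criterion is locally
irrelevant has a representation (\ref{eq:gai}) if and only if it satisfies the
cancellation conditions. The representation is automatically continuous
(Theorem~\ref{th:exist}).
\item If some pair of criteria does not interact, a single cancellation
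condition of explicit order suffices, and $U$ is an interval scale
(Theorem~\ref{th:finite}). When $\cH$ consists of the cliques of a graph, the
order is four.
\item In every other case, no finite set of first-order axioms suffices, even
for smooth and strictly monotone preferences (Theorem~\ref{th:no}). In
particular, there is no analogue of Debreu's theorem for 2-additive utility.
\item The Choquet integral w.r.t.\ a bi-capacity, general or $k$-additive, does
have a finite axiomatization among strictly monotone preferences. The common
scale is derived from the preference (Theorem~\ref{th:cho}).
\end{itemize}

Section 2 fixes the definitions and reviews earlier work. Section 3 proves the
existence theorem, Section 4 decides which GAI models are finitely
axiomatizable, and Section 5 deals with bi-capacities.

\medskip

We write $ij$ for $\{i,j\}$, $X_S$ for $\prod_{i\in S}X_i$, and $-S$ for
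$N\setminus S$. The alternative $(y_S,x_{-S})$ agrees with $y$ on $S$ and with
$x$ elsewhere.

\section{Preliminaries}

\subsection{Generalized additive functions}
A \emph{structure} is a family $\cH$ of subsets of $N$ which contains the
singletons, is closed under taking subsets, and does not contain $N$. Its
\emph{forbidden sets} are the minimal sets not in $\cH$. A function of the form
(\ref{eq:gai}) is \emph{$\cH$-additive}. It is \emph{$k$-additive} if $\cH$
consists of the sets of size at most $k$.

Given $T\subseteq N$, $x\in X$ and $x'_T\in X_T$, the alternatives
$(x'_A,x_{-A})$, $A\subseteq T$, are the vertices of a \emph{$T$-box}. A vertex
is even or odd according to the parity of $|T\setminus A|$. For such a box we
put
\[
\Delta_TU:=\sum_{A\subseteq T}(-1)^{|T\setminus A|}U(x'_A,x_{-A}).
\]
We say that $\Delta_TU=0$ on $Z\subseteq X$ if this holds for all $T$-boxes with
vertices in $Z$, and we omit $Z$ when $Z=X$. The first lemma is well known
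\cite{fis67,grla16}.

\begin{lemma}\label{lem:mob}
$U$ is $\cH$-additive if and only if $\Delta_TU=0$ for every forbidden set $T$.
In this case $\Delta_SU=0$ for all $S\notin\cH$, and the $u_S$ can be chosen
continuous if $U$ is continuous.
\end{lemma}
\begin{proof}
$\Delta_S$ annihilates any function which does not depend on some $i\in S$.
Conversely, fix $o\in X$ and put
$u_S(x_S):=\sum_{A\subseteq S}(-1)^{|S\setminus A|}U(x_A,o_{-A})$. M\"obius
inversion gives $U=\sum_{S\subseteq N}u_S$. If $S$ contains a forbidden set $T$,
then $u_S$ is a signed sum of values of $\Delta_TU$, and vanishes.
\end{proof}

From now on, each $X_i$ is a nonempty connected topological space, and $X$
has the product topology.

\begin{lemma}\label{lem:loc}
If $\Delta_TU=0$ on some neighbourhood of each point of $X$, then $\Delta_TU=0$.
\end{lemma}
\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being trivial. Let $i\in T$,
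and for $a,a'\in X_i$ put $F_{a,a'}:=U(a',\cdot)-U(a,\cdot)$. Fix $z\in X_{-i}$,
and call $a,a'$ equivalent if $\Delta_{T\setminus i}F_{a,a'}=0$ on some
neighbourhood of $z$. This is an equivalence relation with open classes, so it
has only one class. Hence each $F_{a,a'}$ satisfies the hypothesis for
$T\setminus i$, and $\Delta_{T\setminus i}F_{a,a'}=0$.
\end{proof}

\subsection{Preferences and cancellation}\label{sec:pref}
A \emph{preference} is a complete and transitive relation $\pref$ on $X$ whose
upper and lower contour sets are closed. We denote by $\succ$ and $\sim$ its
strict and symmetric parts. A function $U:X\to\RR$ \emph{represents} it if
$x\pref y\Leftrightarrow U(x)\geq U(y)$. When the $X_i$ are real intervals,
$\pref$ is \emph{strictly monotone} if raising one coordinate always gives a
strictly better alternative.

Indifference classes are called \emph{levels}. They form a linearly ordered set
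$L$, and the quotient map $V:X\to L$ is continuous for the order topology. Thus
$L$ is connected: its order is dense, nonempty bounded sets have a supremum and
an infimum, and intervals are connected. For an interval $J\subseteq L$, let
$J^\circ$ be $J$ without its greatest and least elements, if any. The levels in
$L^\circ$, and the alternatives at these levels, are \emph{inner}. The others
are \emph{extreme}.

Two lists $\bx=(x^1,\ldots,x^m)$ and $\by=(y^1,\ldots,y^m)$, $m\geq1$, are
\emph{matched} if for each $S\in\cH$ the list $(x^l_S)_l$ is a permutation of
$(y^l_S)_l$. An $\cH$-additive function has the same sum on both. The following
axiom is therefore necessary for an $\cH$-additive representation.
\begin{quote}
\axiome{Cancellation of order $m$ (C$_m$)}: If $\bx,\by$ are matched lists of
length $m$ and $x^l\pref y^l$ for all $l$, then $x^l\sim y^l$ for all $l$.
\end{quote}
Clearly (C$_{m+1}$) implies (C$_m$). A criterion is \emph{essential} on a set if
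two alternatives of this set differ only on that criterion and are not
indifferent. For two criteria, (C$_3$) contains independence and the Thomsen
condition. We can thus state Debreu's theorem as follows (\cite{deb60}; see
\cite[Theorem III.4.1]{wak89} for the version without separability).
\begin{quote}
\emph{Let $Y,Z$ be connected spaces. A preference on $Y\times Z$ which satisfies
{\rm(C$_3$)}, and for which both criteria are essential, is represented by
$f(y)+g(z)$ with $f,g$ continuous.}
\end{quote}

For arbitrary $\cH$, the model (\ref{eq:gai}) has been characterized through
preferences over lotteries \cite{fis67,bagr95}, and it has been derived from
comparisons of preference differences \cite{enwe10}. In both settings a cardinal
utility is available from the start. On finite sets, cancellation of all orders
is sufficient \cite{sco64,fis72}. On arbitrary infinite sets it has to be
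strengthened by a condition of Archimedean type \cite{jaf74}. The closest work
on connected spaces is that of Qin and Rommeswinkel \cite{qiro17}, who
axiomatize the form $f(x,z)+g(y,z)$ and its extensions $\sum_iu_i(x_i,r)$ and
$\sum_tu_t(x_t,x_{t-1})$. Theorem~\ref{th:finite} extends results of this kind to
every structure for which they can exist.

Negative results on finite axiomatization go back to Scott and Suppes
\cite{scsu58}; see also \cite{tit72,gon00,rosa26}. They rely on finite sets or on
a lack of solvability, and in the additive model connectedness removes the
difficulty. Theorem~\ref{th:no} shows that with interaction it does not.

\subsection{Bi-capacities and the Choquet integral}
We follow \cite{grla05}. A \emph{bi-capacity} is a real function $v(A,B)$ of two
disjoint subsets of $N$, nondecreasing in $A$ and nonincreasing in $B$, with
$v(\emptyset,\emptyset)=0$. The Choquet integral of $f\in[-1,1]^n$
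\cite[Definition 1]{grla05} can be written
\begin{equation}\label{eq:cho}
\cho_v(f)=\int_0^1v\big(\{i\mid f_i>\tau\},\{i\mid f_i<-\tau\}\big)\,d\tau .
\end{equation}
The M\"obius transform $m^v$ and its inverse are given by
\begin{equation}\label{eq:mob}
m^v(A,B)=\sum_{\substack{C\subseteq A\\B\subseteq D\subseteq N\setminus A}}
(-1)^{|A\setminus C|+|D\setminus B|}v(C,D),\qquad
v(C,D)=\sum_{A\subseteq C,\ B\supseteq D}m^v(A,B),
\end{equation}
all pairs being disjoint. We call $v$ \emph{$\cH$-additive} if $m^v(A,B)=0$
whenever $N\setminus B\notin\cH$. For the sets of size at most $k$, this is
$k$-additivity in the sense of \cite{grla05}.

\begin{lemma}\label{lem:bi}
The bi-capacity $v$ is $\cH$-additive if and only if the function $\cho_v$ is.
\end{lemma}
\begin{proof}
The condition ``$A\subseteq C$ and $B\supseteq D$'' on $(C,D)$ involves only the
criteria outside $B$. Substituting (\ref{eq:mob}) in (\ref{eq:cho}), we see that
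the coefficient of $m^v(A,B)$ depends only on $f_{N\setminus B}$. Conversely,
$m^v(A,B)$ is the value of $\Delta_{N\setminus B}\cho_v$ on the box where the
criteria in $A$ go from $0$ to $1$, those in $B$ stay at $-1$, and the others go
from $-1$ to $0$.
\end{proof}

The functional $\cho_v$ has been characterized for given numerical scores
\cite{lagr06,grri14}. At the level of preferences, axioms are known for
cumulative prospect theory with a common set of outcomes \cite{watv93}, and
Timonin \cite{tim16} has treated ordinary capacities without commensurate
scales.

\section{Existence of a generalized additive utility}

\begin{definition}
A preference is \emph{sensitive} if none of the maps $x_i\mapsto V(x_i,x_{-i})$
is constant on a nonempty open subset of $X_i$.
\end{definition}
Strictly monotone preferences are sensitive. Sensitivity also allows the ranking
of $X_i$ to depend on the other criteria, as is common in applications of the
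GAI model.

\begin{theorem}\label{th:exist}
Let the $X_i$ be connected and locally connected, let $\pref$ be a sensitive
preference, and let $\cH$ be any structure. The following are equivalent.
\begin{itemize}
\item[(i)] $\pref$ has an $\cH$-additive representation.
\item[(ii)] $\pref$ satisfies {\rm(C$_m$)} for every $m$.
\item[(iii)] There are no matched lists $\bx,\by$ with $x^l\succ y^l$ for all $l$.
\end{itemize}
Moreover, every $\cH$-additive representation is continuous.
\end{theorem}

Condition (iii) gives a utility on each finite set. The difficulty is to pass
to the limit without some utility differences becoming infinite or zero. We
show that the equation $\Delta_NU=0$ prevents this. The next four lemmas are
stated under the hypotheses of the theorem.

\begin{lemma}\label{lem:avoid}
Let $\Lambda$ be a finite set of levels. Every neighbourhood of an alternative
$x$ contains an $N$-box $(x'_A,x_{-A})_{A\subseteq N}$ whose vertices with
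$A\neq\emptyset$ have their levels outside $\Lambda$.
\end{lemma}
\begin{proof}
Take an open product neighbourhood and choose $x'_1,\ldots,x'_n$ in turn. When
choosing $x'_i$, consider the vertices with $\max A=i$. By sensitivity, each of
them excludes a closed nowhere dense set of values of $x'_i$. Finitely many such
sets cannot cover a nonempty open set.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $b$ be a level, $D:=\{V<b\}$ and $E:=\{V>b\}$. If a product
$O=O_1\times\cdots\times O_n$ of connected open sets meets $D$ and $E$, then it
contains an $N$-box with one vertex in $E$ and all the others in $D$.
\end{lemma}
\begin{proof}
We use induction on the number of criteria. For one criterion there is nothing
to prove. Let $O':=O_1\times\cdots\times O_{n-1}$. The points $w\in O'$ such that
$\{w\}\times O_n$ meets $D$ form a nonempty open set, and so do those for which
it meets $E$. By sensitivity these two sets cover $O'$, so they have a common
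point $w$. Choose $t'\in O_n$ and a connected open product neighbourhood
$O''\subseteq O'$ of $w$ with $O''\times\{t'\}\subseteq D$.

The set $O''\times O_n$ still meets $D$ and $E$. The same argument, now applied
to the connected set $O_n$, gives $t\in O_n$ such that $O''\times\{t\}$ meets
both. By induction, $O''\times\{t\}$ contains an $(N\setminus n)$-box with one
vertex in $E$ and the others in $D$. We complete it by its copy in
$O''\times\{t'\}$.
\end{proof}

We say that $U$ is \emph{compatible} on $F\subseteq X$ if $U(y)\geq U(y')$
whenever $y,y'\in F$ and $y\succ y'$.

\begin{lemma}\label{lem:bound}
Let $p\succ q$. For every $x\in X$ there are a finite set $F\supseteq\{p,q\}$
and a constant $K$ such that
\[
|U(x)-U(q)|\leq K\,[U(p)-U(q)]
\]
for all $U:X\to\RR$ which satisfy $\Delta_NU=0$ and are compatible on $F$.
\end{lemma}
\begin{proof}
Call $x$ controlled if the assertion holds for $x$. Then $p$ and $q$ are
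controlled. An alternative lying strictly between two controlled ones is
controlled, by adding all three to $F$. If all vertices of an $N$-box but one
are controlled, then so is the last one, since $\Delta_NU=0$.

Let $I$ be the set of levels lying strictly between the levels of two
controlled alternatives. It is a nonempty open interval, and every alternative
with level in $I$ is controlled. Suppose that some inner level lies above $I$.
Then $b:=\sup I$ is inner. The sets $D,E$ of Lemma~\ref{lem:corner} are nonempty,
and their union is dense by sensitivity. As $X$ is connected, their closures
have a common point, whose level is $b$. Take $a\in I$ and a connected open
product neighbourhood $O\subseteq\{V>a\}$ of this point. Lemma~\ref{lem:corner}
gives a box with one vertex above $b$ and all other levels in
$(a,b)\subseteq I$. That vertex is controlled, so $I$ contains levels above $b$,
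a contradiction.

Symmetrically, no inner level lies below $I$. Hence all inner alternatives are
controlled. So are the extreme ones, by Lemma~\ref{lem:avoid} with $\Lambda$ the
set of extreme levels.
\end{proof}

For additive representations, automatic continuity is due to Wakker
\cite{wak88}.

\begin{lemma}\label{lem:cont}
If $\Delta_NU=0$ and $U$ is compatible on $X$, then $U$ is continuous.
\end{lemma}
\begin{proof}
For an inner level $b$, put
$\omega(b):=\inf_{\{V>b\}}U-\sup_{\{V<b\}}U\geq0$. The oscillation of $U$ at any
alternative of level $b$ is at most $\omega(b)$. If $y\succ y'$, the sum of
$\omega(b)$ over finitely many levels strictly between $V(y')$ and $V(y)$ is at
most $U(y)-U(y')$, as one sees by inserting alternatives between these levels.

Fix $x\in X$ and $\eta>0$. Choose $y\succ x$, or $y:=x$ if $x$ is a best
alternative, and choose $y'$ symmetrically below $x$. Then
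$\{w\mid y\pref w\pref y'\}$ is a neighbourhood of $x$. Let $\Lambda$ consist of
$V(y)$, $V(y')$ and the finitely many levels between them where $\omega>\eta$.
Take in this neighbourhood the box given by Lemma~\ref{lem:avoid}. For all
$w\in X$,
\[
U(w)=\sum_{A\neq\emptyset}(-1)^{|A|+1}U(x'_A,w_{-A}).
\]
Each term has oscillation at most $\eta$ at $w=x$. So the oscillation of $U$ at
$x$ is at most $2^n\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Clearly (i) implies (ii), and (ii) implies (iii). The last assertion follows
from Lemmas \ref{lem:mob} and~\ref{lem:cont}.

Assume (iii) and fix $p\succ q$. For a finite set $F\supseteq\{p,q\}$, consider
the inequalities
\[
\sum_{S\in\cH}[u_S(x_S)-u_S(y_S)]>0\qquad(x,y\in F,\ x\succ y),
\]
whose unknowns are the values of the $u_S$. If they had no solution, Gordan's
theorem of the alternative would give a vanishing combination of the left
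members with nonnegative integer coefficients, not all zero. Repeating each pair
$(x,y)$ accordingly would give matched lists violating (iii). So there is an
$\cH$-additive function $U_F$ on $X$, compatible on $F$, with $U_F(p)=1$ and
$U_F(q)=0$.

Take an ultrafilter on these sets $F$ which contains $\{F\mid F\supseteq F_0\}$
for every finite $F_0$. By Lemma~\ref{lem:bound}, the limit $U(x)$ of $U_F(x)$
along it is finite for every $x$. The function $U$ is compatible on $X$, it is
$\cH$-additive by Lemma~\ref{lem:mob}, and it is continuous by
Lemma~\ref{lem:cont}. Also $U(p)=1$ and $U(q)=0$.

If $x\succ y$ and $U(x)=U(y)$, then Lemma~\ref{lem:bound}, applied with $x,y$ in
place of $p,q$, shows that $U$ is constant. Hence $x\succ y$ implies
$U(x)>U(y)$. If $x\sim y$ and $U(x)<U(y)$, then the open set
$\{w\mid U(x)<U(w)<U(y)\}$ is nonempty by connectedness and lies in the level of
$x$. This contradicts sensitivity. Thus $U$ represents $\pref$.
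\end{proof}

Sensitivity cannot simply be dropped.
\begin{example}
On $[0,1]\times[-\frac14,\frac14]\times[0,1]$, let $\pref$ be represented by
$x_2/(1-x_2(x_1+x_3))$, and let $\cH$ have maximal sets $12$ and $23$. Put
$t:=x_1+x_3-1/x_2$. On any finite set, $\pref$ is represented for large $K$ by the
$\cH$-additive function equal to $t+K$, $0$ or $t-K$ according as $x_2$ is
positive, zero or negative. So all (C$_m$) hold. An $\cH$-additive
representation would be of the form $\chi(t)$ on $\{x_2<0\}$, with $\chi$
strictly increasing and $\chi(t+2)-\chi(t+1)=\chi(t+1)-\chi(t)$ for $t\geq4$. It
would be unbounded above there, although all these alternatives are worse than
$(0,0,0)$.
\end{example}

\section{Finite axiomatization of the GAI model}

\subsection{Comparing sums of utilities}\label{sec:cal}
Two criteria which do not interact can serve to measure all the others. We set
this up in a form that will also be used in Section~\ref{sec:cho}. The method
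is in the spirit of Wakker's tradeoffs \cite{wak89} and of the passage from local
to global representations in \cite{chwa93}. We use repeatedly the fact that a
monotone function on an open real interval is affine if it satisfies Jensen's
equation $h(r)+h(t)=2h(\frac{r+t}{2})$ near each point.

A \emph{rectangle} is a set $P=Y\times Z\times\{z\}$, where $i\neq j$, the sets
$Y\subseteq X_i$ and $Z\subseteq X_j$ are connected, and $z\in X_{-ij}$. A
function $U$ is \emph{additive on $P$} if $\Delta_{ij}U=0$ on $P$. The rectangle
is \emph{flat} if the induced preference on $Y\times Z$ satisfies the hypotheses
of Debreu's theorem. We then fix continuous $f,g$ as in that theorem, and define
$\psi_P$ by
\[
\psi_P(V(a,c,z))=f(a)+g(c).
\]
It is an order isomorphism from the interval $V(P)$ onto the real interval
$f(Y)+g(Z)$.

\begin{definition}\label{def:free}
Let $\cR$ be a family of flat rectangles. For lists $\bx,\by$ of length $m$, we
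write $\bx\rhd\by$ if there are $Y\times Z\times\{z\}\in\cR$,
$a_1,\ldots,a_m\in Y$ and $c_1,\ldots,c_m\in Z$ such that, with $c_{m+1}:=c_1$,
\begin{equation}\label{eq:rhd}
x^l\pref(a_l,c_l,z),\qquad (a_l,c_{l+1},z)\pref y^l\qquad(l=1,\ldots,m),
\end{equation}
at least one of these comparisons being strict. A subset of $X$ is
\emph{$T$-free} if it contains no $T$-box whose even and odd vertices can be
listed so as to be related by $\rhd$, in either direction. A rectangle on the
criteria $i,j$ is \emph{free} if it is $ij$-free.
\end{definition}

If $U$ represents $\pref$ and is additive on each member of $\cR$, summing
(\ref{eq:rhd}) gives
\begin{equation}\label{eq:sound}
\bx\rhd\by\ \Longrightarrow\ \sum_lU(x^l)>\sum_lU(y^l).
\end{equation}
In particular, every set on which $\Delta_TU=0$ is then $T$-free. The next lemma
is a local converse.

\begin{lemma}\label{lem:cal}
Suppose that all members of $\cR$ are free, and that the intervals $V(P)^\circ$,
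$P\in\cR$, cover $L^\circ$.
\begin{itemize}
\item[(i)] There is a continuous strictly increasing $\varphi:L^\circ\to\RR$
which is an affine function of $\psi_P$ on each $V(P)^\circ$. Put
$U:=\varphi\circ V$ on inner alternatives.
\item[(ii)] For every $m$, each inner level has a neighbourhood such that the
converse of (\ref{eq:sound}) holds for lists of length $m$ with levels in it.
Hence, if $Z$ is $T$-free, each inner alternative has a neighbourhood $O$ with
$\Delta_TU=0$ on $Z\cap O$.
\item[(iii)] Any representation which is additive on each member of $\cR$ agrees
on inner alternatives with a positive affine transform of $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P\in\cR$ and $b\in V(P)^\circ$. We can write $\psi_P(b)=\alpha+\beta$ with
$\alpha,\beta$ interior to the intervals $f(Y),g(Z)$. We make two observations.

(a) Let $\bx,\by$ be lists of length $m$ with levels close to $b$, and let
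$s_l,t_l$ be the values of $\psi_P\circ V$ at $x^l,y^l$. If
$\sum s_l>\sum t_l$, then $\bx\rhd\by$. Indeed, put $\beta_1:=\beta$,
$\alpha_l:=s_l-\beta_l$, and $\beta_{l+1}:=t_l-\alpha_l$ for $l<m$. The
$\alpha_l$ are close to $\alpha$ and the $\beta_l$ to $\beta$, so they are values
$f(a_l)$ and $g(c_l)$. All comparisons in (\ref{eq:rhd}) are then indifferences
except the last, which is strict because $\alpha_m+\beta_1>t_m$.

(b) For $r,t$ close to $\psi_P(b)$, there is a box in $P$ on which
$\psi_P\circ V$ takes the values $r,t$ at the even vertices and $s:=(r+t)/2$ at
the odd ones. It suffices to use the values $r-\beta,\,s-\beta$ of $f$ and the
values $\beta,\,\beta+s-r$ of $g$.

Suppose that $b$ also lies in $V(P')^\circ$, $P'\in\cR$. Since $P$ is free,
observation (a) for $P'$ shows that $\psi_{P'}\circ V$ has equal sums on the even
and odd vertices of the boxes in (b). So $\psi_{P'}\circ\psi_P^{-1}$ satisfies
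Jensen's equation locally, and $\psi_{P'}$ is a positive affine function of
$\psi_P$ on $V(P)^\circ\cap V(P')^\circ$.

Call a function on an open subinterval of $L^\circ$ adapted if near each level
it is a positive affine function of some $\psi_P$ with that level in
$V(P)^\circ$. Two adapted functions on the same interval are positive affine
transforms of each other, since the coefficients are locally constant. An
adapted function therefore extends uniquely to the union of its domain with any
$V(P)^\circ$ which meets it. Any two inner levels are joined by a finite chain of
overlapping intervals $V(P)^\circ$. This yields an adapted $\varphi$ on
$L^\circ$, and proves (i). Assertion (ii) follows from (a). By (b), a
representation as in (iii) is a locally affine function of each
$\psi_P\circ V$. It is thus given by an adapted function, which proves (iii).
\end{proof}

\subsection{The case where some pair does not interact}

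\begin{theorem}\label{th:finite}
Let $\cH$ be a structure with $ij\notin\cH$, and let $r$ be the largest size of
a forbidden set. Let $\pref$ be a preference for which $i$ and $j$ are essential
on $X_i\times X_j\times\{z\}$ for every $z\in X_{-ij}$. Then $\pref$ has an
$\cH$-additive representation if and only if it satisfies {\rm(C$_{2^r}$)}. The
representation is continuous, and unique up to a positive affine transformation.
\end{theorem}
\begin{proof}
Necessity is clear. Assume (C$_{2^r}$), and let $\cR$ consist of the rectangles
$P_z:=X_i\times X_j\times\{z\}$. No member of $\cH$ contains $ij$. Hence two lists
in $P_z$ are matched as soon as they use the same values of $x_i$ and the same
values of $x_j$, counted with multiplicity. As $2^r\geq4$, each $P_z$ is flat.

Let $T$ be forbidden. The lists $\bx,\by$ of even and odd vertices of a $T$-box,
taken in either order, are matched. So the left and right members of
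(\ref{eq:rhd}) form matched lists of length $2^{|T|}\leq2^r$. It follows that $X$
is $T$-free. Taking $T=ij$, we see that each $P_z$ is free.

Let $b$ be an inner level. The points $z$ such that $P_z$ meets $\{V>b\}$ form a
nonempty open set, and likewise for $\{V<b\}$. These sets cover $X_{-ij}$ by
essentiality, so they intersect, and $b\in V(P_z)^\circ$ for some $z$. Thus
Lemma~\ref{lem:cal} applies. An extreme level is an endpoint of some $V(P_z)$ and
belongs to it, so $\varphi$ extends continuously to $L$. Then $U=\varphi\circ V$
is a continuous representation. By continuity $\varphi$ is an affine function of
$\psi_{P_z}$ on the whole of $V(P_z)$, which gives $\Delta_{ij}U=0$. Equivalently,
for all $a\in X_i$ and $c\in X_j$,
\begin{equation}\label{eq:split}
U(x)=U(a,x_{-i})+U(c,x_{-j})-U(a,c,x_{-ij}).
\end{equation}

Let $T\neq ij$ be forbidden. By minimality $T$ omits $i$ or $j$, say $i$. Given
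$p\in X$, let $f,g$ be the functions attached to the rectangle $P_z$ containing
$p$, and choose $a,c$ with $f(a),g(c)$ interior to the ranges of $f,g$. At $x=p$,
the three alternatives on the right of (\ref{eq:split}) are inner. By
Lemma~\ref{lem:cal}(ii), $\Delta_T$ annihilates the first term near $p$. If
$j\notin T$, it annihilates the other two for the same reason. If $j\in T$, it
does so because they do not depend on $x_j$. Hence $\Delta_TU=0$ near every
point, and $U$ is $\cH$-additive by Lemmas \ref{lem:loc} and~\ref{lem:mob}.

Uniqueness holds on inner alternatives by Lemma~\ref{lem:cal}(iii), and extends to
all alternatives by (\ref{eq:split}).
\end{proof}

The forbidden sets for the cliques of a graph are the non-edges. We obtain an
ordinal counterpart of the Hammersley--Clifford factorization, which Bacchus and
Grove \cite{bagr95} established for preferences over lotteries.

\begin{corollary}
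Let $G$ be a graph on $N$ which is not complete, and let $\cH$ be its family of
cliques. A sensitive preference has an $\cH$-additive representation if and only
if it satisfies {\rm(C$_4$)}.
\end{corollary}

\subsection{The case where all pairs interact}
A \emph{first-order axiom} is a sentence whose variables each range over one of
the sets $X_i$, and which is built from equalities and comparisons $x\pref y$ by
connectives and quantifiers. Each (C$_m$) is such an axiom, and so are
independence, tradeoff consistency and solvability. The \emph{rank} of an axiom
is the depth of nesting of its quantifiers.

\begin{theorem}\label{th:no}
Let $n\geq3$ and $q\geq1$. There are two preferences on $[0,1]^n$, both
represented by $C^\infty$ functions with positive partial derivatives, such that
\begin{itemize}
\item[(i)] the first has a 2-additive representation;
\item[(ii)] the second has no $(n-1)$-additive representation;
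\item[(iii)] they satisfy the same first-order axioms of rank at most $q$.
\end{itemize}
\end{theorem}

The idea is that both preferences are additive on a long middle range, where
any increasing quadratic function of the sum is a 2-additive utility. Each end of
this range fixes the axis of the parabola, and an axiom of bounded rank cannot
check that the two axes agree.

\begin{proof}
Rescaling a coordinate changes nothing, so we may take $X_1=[-1,\ell+1]$ with
$\ell\geq1$, and $X_i=[0,1]$ for $i\geq2$. Put $y:=(x_2+\cdots+x_n)/(n-1)$ and
$s:=x_1+y$. Let $\gamma(t):=e^{-1/t}$ for $t>0$ and $\gamma(t):=0$ otherwise. For
$c\geq2$, define
\[
W_{\ell,c}(x_1,y):=\begin{cases}
\sqrt{(s+2)^2-\gamma(-x_1)}-2,&\text{if }x_1\leq0,\\
s,&\text{if }0\leq x_1\leq\ell,\\
\sqrt{(s-\ell+c)^2+\gamma(x_1-\ell)}+\ell-c,&\text{if }x_1\geq\ell.
\end{cases}
\]
This is a $C^\infty$ function of $x$ with positive partial derivatives, and
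$|W_{\ell,c}-s|\leq1$. Our two preferences are those represented by
$W_{\ell,\ell+2}$ and $W_{\ell+1,\ell+2}$, with $\ell:=6\cdot2^q$.

(i) The function $(W_{\ell,\ell+2}+2)^2=(s+2)^2-\gamma(-x_1)+\gamma(x_1-\ell)$ is
a 2-additive representation.

(ii) Let $\ell,c$ be arbitrary and $W:=W_{\ell,c}$. Suppose that $\chi$ is
strictly increasing and $\Delta_N(\chi\circ W)=0$. It suffices to show that
$c=\ell+2$. By Lemma~\ref{lem:cont}, $\chi\circ W$ is continuous, and so is $\chi$.
Small boxes in $\{0<x_1<\ell\}$ show that the $n$-th differences of $\chi$ vanish
near each point of $(0,\ell+1)$. By Fr\'echet's classical characterization of
polynomials, $\chi$ coincides on this interval with a polynomial $\Pi$.

Fix $\epsilon>0$ so small that $W(-\epsilon,y)$ and $W(\ell+\epsilon,y)$ lie in
$(0,\ell+1)$ for $y$ near $1/2$, and put $\delta:=\gamma(\epsilon)>0$. The boxes
whose first side is $\{-\epsilon,0\}$ show that
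$\Pi(W(-\epsilon,y))-\Pi(y)$ has vanishing $(n-1)$-th differences in $y$ near
$1/2$. Hence
\[
\tau\longmapsto\Pi\big(\sqrt{\tau^2-\delta}-2\big)
\]
is a polynomial on some interval. Write $\Pi(w-2)=A(w^2)+wB(w^2)$ with
polynomials $A,B$. If $B\neq0$, then $\sqrt{\tau^2-\delta}$ is a rational
function on an interval. This is impossible, since $\tau^2-\delta$ has simple
roots. So $\Pi$ is symmetric about $-2$. The same argument with the side
$\{\ell,\ell+\epsilon\}$ and the polynomial $\tau^2+\delta$ shows that $\Pi$ is
symmetric about $\ell-c$. A polynomial with two distinct axes of symmetry is
periodic, hence constant. Therefore $\ell-c=-2$.

(iii) Put $W:=W_{\ell,\ell+2}$ and $W':=W_{\ell+1,\ell+2}$. We have
\begin{equation}\label{eq:shift}
W'(t,y)=W(t,y)\quad(t\leq\ell),\qquad W'(t+1,y)=W(t,y)+1\quad(t\geq0).
\end{equation}
We use the Ehrenfeucht--Fra\"{\i}ss\'e theorem \cite{ehr61}. In each of $q$ rounds,
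an opponent selects a value of some criterion in one of the two models, and we
answer with a value of the same criterion in the other. It suffices to answer in
such a way that the resulting correspondence preserves equalities, and all
comparisons between alternatives formed from the selected values.

On criteria $2,\ldots,n$ we copy the value. On criterion 1 we maintain numbers
$0\leq\alpha<\beta\leq\ell$, initially $0$ and $\ell$, such that each pair $(t,t')$
of corresponding values is either low, meaning $t'=t\leq\alpha$, or high, meaning
$t'-1=t\geq\beta$. Let $\mu:=(\alpha+\beta)/2$. If the selected value is at most
$\mu$, we copy it and replace $\alpha$ by $\mu$. Otherwise we answer so that
$t'=t+1$, and replace $\beta$ by $\mu-1$. In each round $\beta-\alpha+2$ keeps at
least half of its value, so $\beta-\alpha>4$ throughout.

Equalities are preserved. By (\ref{eq:shift}), so are comparisons between
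alternatives whose first coordinates are both low or both high. Finally, in both
models a low alternative has value at most $\alpha+2$, and a high one has value
at least $\beta-1>\alpha+2$.
\end{proof}

If $\cH$ contains all pairs, the first preference has an $\cH$-additive
representation and the second has none. Together with Theorem~\ref{th:finite},
this decides every structure.

\begin{corollary}
Among strictly monotone preferences on $[0,1]^n$, those having an $\cH$-additive
representation are characterized by finitely many first-order axioms if and only
if some pair of criteria is not in $\cH$. In particular, $k$-additive utility with
$k<n$ is finitely axiomatizable only for $k=1$.
\end{corollary}

Thus, when all pairs interact, the order $m$ in Theorem~\ref{th:exist} cannot be
bounded. The preferences of Theorem~\ref{th:no} satisfy restricted solvability, as
do all preferences in Debreu's setting. We do not know whether a bound exists
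under unrestricted solvability, that is, when each criterion alone can reach
every level from every alternative.

\section{The case of bi-capacities}\label{sec:cho}
Let $n\geq3$, and let $\pref$ be a strictly monotone preference on $X=[-1,1]^n$.
The numbers in $X_i$ are merely ordered labels, with $-1$, $0$ and $1$ marking the
worst, neutral and best values of criterion $i$. Labels of different criteria
are never compared. A \emph{Choquet representation} is a representation
\begin{equation}\label{eq:rep}
U(x)=\cho_v\big(u_1(x_1),\ldots,u_n(x_n)\big),
\end{equation}
where $v$ is a bi-capacity and each $u_i$ is an increasing homeomorphism of
$[-1,1]$ with $u_i(0)=0$.

We call $[0,1]$ and $[-1,0]$ the two \emph{halves}. A rectangle is
\emph{cosigned} if its two sides are closed intervals contained in the same half.
In this section, Definition~\ref{def:free} is applied to the family $\cR$ of all
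flat cosigned rectangles. For $x\in X$ with $x_i,x_j\notin\{-1,0,1\}$, let
$R_{ij}(x)$ be the rectangle through $x$ in which criterion $i$ ranges between
$0$ and $x_i$, and criterion $j$ between $x_j$ and the endpoint $\pm1$ of the same
sign as $x_j$.

\begin{quote}
\axiome{Consistency of rectangles (CR)}: Every flat cosigned rectangle is free.
\end{quote}
\begin{quote}
\axiome{Ranking of intensities (RI)}: For all $i\neq j$ and all $x$ with
$x_i,x_j\notin\{-1,0,1\}$, at least one of $R_{ij}(x)$ and $R_{ji}(x)$ is flat and
free.
\end{quote}
\begin{quote}
\axiome{Ternary tradeoff consistency (TC)}: If $a,b,c,d\in X_i$ lie in the same
half and $z,z'\in\{-1,0,1\}^{N\setminus i}$, we never have both
\[
\big((a,z),(d,z)\big)\rhd\big((b,z),(c,z)\big)\quad\text{and}\quad
\big((b,z'),(c,z')\big)\rhd\big((a,z'),(d,z')\big).
\]
\end{quote}
The use of two opposite rectangles in (RI), in place of comonotonicity, is
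adapted from axiom A3 of Timonin \cite{tim16}. Axiom (TC) is a form of Wakker's
exclusion of contradictory tradeoffs \cite{wak89}.

\begin{theorem}\label{th:cho}
The preference $\pref$ has a Choquet representation if and only if it satisfies
{\rm(CR)}, {\rm(RI)} and {\rm(TC)}. The $u_i$ are then unique, and $v$ is unique up
to a positive factor. For any structure $\cH$, the bi-capacity $v$ is
$\cH$-additive if and only if $X$ is $T$-free for every forbidden set $T$. In
particular, it is $k$-additive if and only if $X$ is $T$-free whenever $|T|=k+1$.
\end{theorem}

The common scale comes from the following characterization of the Lov\'asz
extension, whose hypotheses make no comparison between coordinates.

\begin{lemma}\label{lem:lov}
Let $F:[0,1]^n\to\RR$, $n\geq1$, be continuous, and affine on each edge of the
cube. Suppose that for all $t$ and all $i\neq j$, $F$ is additive on
$[0,t_i]\times[t_j,1]\times\{t_{-ij}\}$ or on
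$[t_i,1]\times[0,t_j]\times\{t_{-ij}\}$. Then
\[
F(t)=\int_0^1F\big(1_{\{i\mid t_i>\tau\}}\big)\,d\tau .
\]
\end{lemma}
\begin{proof}
Denote the right member by $C(t)$. The case $n=1$ is clear, and by induction
$F=C$ on the boundary of the cube. Fix $t_3,\ldots,t_n$ and regard $F,C$ as
functions of $(a,b)=(t_1,t_2)$. The integral formula gives
\[
C(a,b)-C(a,0)-C(0,b)+C(0,0)=G(a\wedge b),
\]
where $G$ is the integral from $0$ of a step function. Let $K(a,b)$ be the same
expression with $F$ in place of $C$. We know that $K(a,1)=G(a)$ and
$K(1,b)=G(b)$, and we must show that $K(a,b)=G(a\wedge b)$.

Let $A$ be the set of $(a,b)$ such that $F$ is additive on $[0,a]\times[b,1]$, and
$B$ the set of those such that it is additive on $[a,1]\times[0,b]$. These closed
sets cover the square. We have $K(a,b)=G(a)$ on $A$, and $K(a,b)=G(b)$ on $B$. By
symmetry, it suffices to prove that $G(a)=G(b)$ when $(a,b)\in B$ and $a<b$.

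The set $B$ contains the sides $b=0$ and $a=1$, and $A$ contains the other two.
For $s\in[0,2]$, let $(\alpha(s),\beta(s))$ be the point of $B$ on the line
$a+b=s$ with the smallest first coordinate. It lies in $A$, being either on one
of these other two sides or a limit of points outside $B$. Hence
$G\circ\alpha=G\circ\beta$.

The set $B$ is stable under increasing $a$ and under decreasing $b$. Let $s<s'$.
If $\alpha(s')<\alpha(s)$, then $(\alpha(s'),s-\alpha(s'))\in B$, contrary to the
definition of $\alpha(s)$. If $\beta(s')<\beta(s)$, then
$(s'-\beta(s),\beta(s))\in B$, contrary to the definition of $\alpha(s')$. So
$\alpha$ and $\beta$ are nondecreasing. As their sum is $s$, they are continuous
and vanish at $0$. The identity $G\circ\alpha=G\circ\beta$ now shows that $G$ has
the same finite total variation on $[0,\alpha(s)]$ and on $[0,\beta(s)]$. Thus $G$
is constant between $\alpha(s)$ and $\beta(s)$. If $(a,b)\in B$ and $a<b$, then
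$\alpha(a+b)\leq a<b\leq\beta(a+b)$, and so $G(a)=G(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cho}]
\emph{Necessity.} Let $U$ be given by (\ref{eq:rep}). After relabelling, we may
assume that each $u_i$ is the identity. We first show that $U$ is additive on
every $P\in\cR$. The line $x_i=x_j$ and finitely many lines parallel to the axes
cut $P$ into cells on which $U$ is affine, with positive slopes. Each of these
lines meets a given level at most once. Let $b\in V(P)^\circ$. The interior of $P$
contains points above and below $b$, and it remains connected when finitely many
points are removed. So it contains infinitely many points of level $b$, one of
which is interior to a cell. Since $\psi_P\circ V$ is additive on this cell, it
satisfies Jensen's equation, as a function of $U$, near level $b$. It is
therefore an affine function of $U$ on $P$, and $U$ is additive on $P$.

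Thus (\ref{eq:sound}) holds, and (CR) follows. So does (TC), because for ternary
$z$ the function $U(\cdot,z)$ is affine and increasing on each half. For (RI),
suppose that $\theta:=|x_i|\leq|x_j|$. On $R_{ij}(x)$, the part of the integral
(\ref{eq:cho}) over $[0,\theta]$ does not depend on criterion $j$, and the part
over $[\theta,1]$ does not depend on criterion $i$. Hence $U$ is additive on
$R_{ij}(x)$, which is therefore flat and free.

\medskip

\emph{Sufficiency.} The set of $x$ with $x_1,x_2\in(0,1)$ is connected. It contains
points arbitrarily close to $(1,\ldots,1)$ and, as $n\geq3$, points worse than
$(0,\ldots,0)$. Symmetric statements hold for $x_1,x_2\in(-1,0)$. So every inner
level $b$ is attained at a point $x$ of one of these two sets. By (RI), one of
$R_{12}(x),R_{21}(x)$ belongs to $\cR$, and each has corners above and below $b$.
Together with (CR), this allows us to apply Lemma~\ref{lem:cal}. We obtain
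$U=\varphi\circ V$, defined everywhere except at $\pm(1,\ldots,1)$.

Fix $i$ and $z,z'\in\{-1,0,1\}^{N\setminus i}$, and consider $w:=U(\cdot,z)$ and
$w':=U(\cdot,z')$ on the interior of a half. Let $a,b,d$ be close to a given
point, with $w(a)+w(d)=2w(b)$. If $w'(a)+w'(d)\neq2w'(b)$, a small change of $d$
gives opposite strict inequalities for $w$ and $w'$. By
Lemma~\ref{lem:cal}(ii), this contradicts (TC). Hence $w'$ is a positive affine
function of $w$ on the interior of each half.

The function $U(\cdot,0_{-i})$ is continuous on $[-1,1]$. It follows that
$U(a,1_{-i})$ stays bounded as $a\to1$, and $U(a,-1_{-i})$ as $a\to-1$. So
$\varphi$ is bounded, and $U$ extends to a continuous representation on $X$.
Subtract a constant so that $U(0,\ldots,0)=0$, and put
\[
v(A,B):=U(1_A,-1_B,0_{-(A\cup B)}),\qquad
u_i(a):=\frac{U(a,0_{-i})}{|U(\pm1,0_{-i})|},
\]
the sign being that of $a$. Then $v$ is a bi-capacity, and $u_i$ is an increasing
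homeomorphism of $[-1,1]$ fixing $0$.

On a given closed orthant, write $U$ as a function $F$ of the variables
$t_i:=|u_i(x_i)|$. We have just seen that $F$ is affine on each edge. The
rectangles $R_{ij}(x)$ consist of inner alternatives, so $U$ is additive on those
which are free, by Lemmas \ref{lem:cal}(ii) and~\ref{lem:loc}. Thus (RI) gives the
remaining hypothesis of Lemma~\ref{lem:lov} when $t_i,t_j\in(0,1)$. Otherwise
one of the two rectangles is degenerate, and the hypothesis holds trivially.
Lemma~\ref{lem:lov} and (\ref{eq:cho}) now yield (\ref{eq:rep}).

\medskip

\emph{Uniqueness and $\cH$-additivity.} Every Choquet representation is
continuous, vanishes at the origin, and is additive on the members of $\cR$. By
Lemma~\ref{lem:cal}(iii) it is a positive multiple of $U$, and it determines its
bi-capacity and its functions $u_i$ by the formulas above.

If $v$ is $\cH$-additive, then so is $U$ by Lemma~\ref{lem:bi}, and $X$ is $T$-free
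for every forbidden $T$ by (\ref{eq:sound}). Conversely, if $X$ is $T$-free, then
$\Delta_TU=0$ on $(-1,1)^n$ by Lemmas \ref{lem:cal}(ii) and~\ref{lem:loc}, hence on
$X$ by continuity. Lemmas \ref{lem:mob} and~\ref{lem:bi} complete the proof.
\end{proof}

The order and the endpoints of each $X_i$ are definable from $\pref$. All the
conditions in Theorem~\ref{th:cho} are therefore first-order in $\pref$ and the
$n$ neutral values, and the latter can be quantified existentially if they are
not given. Consequently, for $2\leq k<n$, the Choquet integral w.r.t.\ a
$k$-additive bi-capacity is finitely axiomatizable among strictly monotone
preferences, although the $k$-additive model which contains it is not.

\begin{thebibliography}{99}

\bibitem{bagr95} F.~Bacchus and A.~Grove. Graphical models for preference and
utility. In \emph{Proc.\ 11th Conf.\ on Uncertainty in Artificial Intelligence},
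pages 3--10, 1995.

\bibitem{chwa93} A.~Chateauneuf and P.~Wakker. From local to global additive
representation. \emph{J.\ Math.\ Economics}, 22:523--545, 1993.

\bibitem{deb60} G.~Debreu. Topological methods in cardinal utility theory. In
\emph{Mathematical Methods in the Social Sciences}, pages 16--26. Stanford
University Press, 1960.

\bibitem{ehr61} A.~Ehrenfeucht. An application of games to the completeness
problem for formalized theories. \emph{Fund.\ Math.}, 49:129--141, 1961.

\bibitem{enwe10} Y.~Engel and M.~P. Wellman. Multiattribute auctions based on
generalized additive independence. \emph{J.\ Artificial Intelligence Research},
37:479--525, 2010.

\bibitem{fis67} P.~C. Fishburn. Interdependence and additivity in multivariate,
unidimensional expected utility theory. \emph{International Economic Review},
8:335--342, 1967.

\bibitem{fis72} P.~C. Fishburn. Interdependent preferences on finite sets.
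\emph{J.\ Math.\ Psychology}, 9:225--236, 1972.

\bibitem{gon00} C.~Gonzales. Two factor additive conjoint measurement with one
solvable component. \emph{J.\ Math.\ Psychology}, 44:285--309, 2000.

\bibitem{grla05} M.~Grabisch and Ch.~Labreuche. Bi-capacities, Part II: the
Choquet integral. \emph{Fuzzy Sets and Systems}, 151:237--259, 2005.
arXiv:0711.2112.

\bibitem{grla16} M.~Grabisch and Ch.~Labreuche. On the decomposition of
Generalized Additive Independence models. arXiv:1601.05978, 2016.

\bibitem{grri14} S.~Greco and F.~Rindone. The bipolar Choquet integral
representation. \emph{Theory and Decision}, 77:1--29, 2014.

\bibitem{jaf74} J.-Y. Jaffray. On the extension of additive utilities to infinite
sets. \emph{J.\ Math.\ Psychology}, 11:431--452, 1974.

\bibitem{lagr06} Ch.~Labreuche and M.~Grabisch. Generalized Choquet-like
aggregation functions for handling bipolar scales. \emph{European J.\ Operational
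Research}, 172:931--955, 2006.

\bibitem{qiro17} W.~Qin and H.~Rommeswinkel. Conditionally additive utility
representations. MPRA Paper 78158, 2017.

\bibitem{rosa26} J.~Root and E.~Sadler. A theory of network games, Part 1:
utility representations. arXiv:2602.16071, 2026.

\bibitem{sco64} D.~Scott. Measurement structures and linear inequalities.
\emph{J.\ Math.\ Psychology}, 1:233--247, 1964.

\bibitem{scsu58} D.~Scott and P.~Suppes. Foundational aspects of theories of
measurement. \emph{J.\ Symbolic Logic}, 23:113--128, 1958.

\bibitem{tim16} M.~Timonin. Conjoint axiomatization of the Choquet integral for
heterogeneous product sets. arXiv:1603.08142, 2016.

\bibitem{tit72} R.~J. Titiev. Measurement structures in classes that are not
universally axiomatizable. \emph{J.\ Math.\ Psychology}, 9:200--205, 1972.

\bibitem{wak88} P.~Wakker. The algebraic versus the topological approach to
additive representations. \emph{J.\ Math.\ Psychology}, 32:421--435, 1988.

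\bibitem{wak89} P.~Wakker. \emph{Additive Representations of Preferences}.
Kluwer, 1989.

\bibitem{watv93} P.~Wakker and A.~Tversky. An axiomatization of cumulative
prospect theory. \emph{J.\ Risk and Uncertainty}, 7:147--175, 1993.

\end{thebibliography}

\end{document}
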